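\documentclass[twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Av}[1]{\Big\langle #1\Big\rangle}

\begin{document}
\title{Photoluminescence Darkening as a Quantitative Signature for the Dark Condensation of Interacting Excitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask what a measured excess of dark over bright excitons proves about condensation. In the classical-field theory of the four-component exciton gas, we derive an explicit lower bound on the occupation of the leading dark orbital. It holds for any trap, any disorder and any spin-independent interaction, and is optimal up to a numerical factor at strong darkening. In a uniform gas, a darkening that survives a vanishing bright-dark splitting forces off-diagonal long-range order. For two spin states with contact repulsion, the populations and the bright momentum distribution bound the dark condensate from both sides. We also show where the signature stops, since a strongly correlated quantum gas can darken without condensing.
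\end{abstract}

\maketitle

The lowest exciton states of a GaAs quantum well are optically dark, so that Bose-Einstein condensation (BEC) is expected in states that do not emit \cite{Combescot}. Experiments therefore search for the condensate through the light that is missing \cite{Shilo,Cohen,Mazuz}. Beian et al.\ \cite{Beian} made this approach quantitative by fixing the total density and bounding non-radiative losses. They found about 70\% of dark excitons at 330 mK, although the bright-dark splitting $\Delta\simeq5$ $\mu$eV lies well below the thermal energy, and concluded that the gas had condensed. Interference patterns were reported in the same heterostructure \cite{Anankine}, and darkening is also used to locate the threshold of driven-dissipative dark condensates \cite{Jash}.

The step from darkening to condensation relies on the Bose distribution of an ideal gas, and it is not obvious once excitons interact. Indeed, darkening is a spin polarization, whereas condensation means a large eigenvalue of the one-body density matrix \cite{Penrose}. The general theorems on bosons with spin concern the polarization itself \cite{Eisenberg} or its link with exchange cycles \cite{Suto}. Whether a Bose gas can polarize without condensing has been debated within Hartree-Fock and related approximations, mostly for spin-dependent forces \cite{Ashhab,Radic,He,How}. We know of no inequality that converts a dark fraction into a dark occupation number for an interacting trapped gas.

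In this work, we prove such an inequality. If $N_d$ and $N_b$ are the dark and bright populations, the most occupied dark orbital contains
\begin{equation}
N_0\ \geq\ \frac{k_BT}{2\Delta}\,\frac{(N_d-N_b)^2}{g\,N_dN_b}
\label{main}
\end{equation}
excitons. Here $g$ is a bunching factor, equal to $3/2$ for Gaussian fluctuations. No knowledge of the trap or of the interaction is needed. We then derive a bound on the condensate fraction in the thermodynamic limit, and a two-sided estimate when only two spin states are populated. These are theorems about equilibrium classical fields. We show that Eq.~(\ref{main}) cannot extend to every quantum gas, and we state what the data of Ref.~\cite{Beian} do establish.

We divide the sample into a finite set of cells $x$. Each carries two dark amplitudes $d_x\in\mathbb C^2$ and two bright ones $b_x\in\mathbb C^2$. We write $\phi_x=(d_x,b_x)$, $n_{d,x}=|d_x|^2$, $n_{b,x}=|b_x|^2$ and $n_x=n_{d,x}+n_{b,x}$. The energy is
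\begin{equation}
H=-\sum_{x\neq y}t_{xy}\,\phi_x^\dagger\phi_y+U(\{n_x\})+\Delta\sum_xn_{b,x},
\label{H}
\end{equation}
with $t_{xy}=t_{yx}\geq0$ and $\Delta>0$. The function $U$ of the total densities is arbitrary. It includes the diagonal part of the kinetic energy, the chemical potential, the trap, the disorder and the dipolar repulsion. Averages $\av{\cdot}$ are taken with the weight $e^{-\beta H}\prod_xd^8\phi_x$, where $\beta=1/k_BT$, and $\sum_xn_x$ may be fixed. We only assume that this weight is normalizable and that $\av{n_x^2}<\infty$.

Classical fields are the standard description of a degenerate, weakly interacting Bose gas, including its critical fluctuations \cite{Prokofev}. On a fixed lattice they give the exact limit of $N$ bosons when $N\to\infty$, with $T\propto N$ and pair interactions of order $1/N$ \cite{Gottlieb,Lewin}.

The density matrices are $\gamma_d(x,y)=\av{d_x^\dagger d_y}$ and $\gamma_b(x,y)=\av{b_x^\dagger b_y}$, with traces $N_d$ and $N_b$. We call $N_0$ the largest eigenvalue of $\gamma_d$, which counts both dark spin states. Finally, we set $G_x=\av{n_{d,x}^2}^{1/2}$, $F_x=\av{n_{b,x}^2}^{1/2}$ and
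\begin{equation}
\tilde N_d=\sum_xG_x,\quad \tilde N_b=\sum_xF_x,\quad g=\frac{\tilde N_d\tilde N_b}{N_dN_b}.
\end{equation}

\subsection{Clusters of coherent excitons}

We first express darkening and coherence through the same random clusters. We use Wolff's embedding of Ising variables \cite{Wolff}, combined with the random-cluster expansion \cite{Edwards}. This construction relates magnetization to percolation in the XY and Heisenberg models \cite{Chayes,Campbell}. The closest earlier result is due to Dub\'edat and Falconet \cite{Dubedat}, who expressed the second harmonic of an XY spin through two simultaneous connections to an ordered boundary. Here there is no such boundary and the amplitudes fluctuate. The splitting acts instead as a weak coupling between two Ising layers, and we choose these layers according to the degree of darkening.

Let us view $d_x$ and $b_x$ as real four-vectors, with first components $p_x$ and $q_x$. The energy is invariant under independent global $O(4)$ transformations of $d$ and of $b$. Moments that are odd in $q$ therefore vanish, and $\av{p_xp_y}=\gamma_d(x,y)/4$, $\av{q_xq_y}=\gamma_b(x,y)/4$. Averaging over the two spheres also gives
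\begin{equation}
\av{p_x^4}=\frac{G_x^2}{8},\quad \av{q_x^4}=\frac{F_x^2}{8},\quad \av{p_x^2q_x^2}\leq\frac{G_xF_x}{16},
\label{moments}
\end{equation}
where the last relation uses $\av{n_{d,x}n_{b,x}}\leq G_xF_x$.

For an angle $0<\theta<\pi/2$, with $c=\cos\theta$ and $s=\sin\theta$, we introduce
\begin{equation}
u_x=c\,p_x+s\,q_x,\qquad v_x=s\,p_x-c\,q_x,
\end{equation}
and denote their signs by $\sigma_x$ and $\tau_x$. We now fix all the $|u_x|$, all the $|v_x|$ and the six other components in each cell. This fixes every $n_x$, so that $U$ drops out. Since $q^2=s^2u^2+c^2v^2-uv\sin2\theta$, the signs have the weight
\begin{equation}
\exp\Big[\sum_{\{x,y\}}(K_{xy}\sigma_x\sigma_y+K'_{xy}\tau_x\tau_y)+\kappa\sum_xw_x\sigma_x\tau_x\Big].
\label{ising}
\end{equation}
Here $K_{xy}=2\beta t_{xy}|u_xu_y|$, $K'_{xy}=2\beta t_{xy}|v_xv_y|$, and
\begin{equation}
w_x=|u_xv_x|,\qquad \kappa=\beta\Delta\sin2\theta .
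\end{equation}

This is a ferromagnet. By the first Griffiths inequality \cite{Griffiths}, every product of signs has a non-negative mean. In particular
\begin{equation}
\av{u_xv_y}=\frac{\sin2\theta}{8}\,[\gamma_d(x,y)-\gamma_b(x,y)]\geq0 ,
\label{uv}
\end{equation}
and hence
\begin{equation}
4\av{u_xu_y}=c^2\gamma_d(x,y)+s^2\gamma_b(x,y)\leq\gamma_d(x,y).
\label{uu}
\end{equation}
At $\theta=\pi/4$ one has $p^4-q^4=2uv(u^2+v^2)$, which likewise has a non-negative mean. Thus $F_x\leq G_x$.

Next, we expand the couplings of the $\sigma$ layer as
\begin{equation}
e^{K\sigma\sigma'}=e^{-K}\big[1+(e^{2K}-1)\delta_{\sigma\sigma'}\big],
\label{FK}
\end{equation}
and call a bond open when the second term is selected. Averages now include the bonds. Open bonds partition the cells into clusters $C$, each with a single sign $\sigma_C$. We write $x\leftrightarrow y$ when two cells share a cluster, and $C(x)$ for the cluster of $x$.

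Given the amplitudes and the bonds, the signs $\sigma_C$ and $\tau_x$ again form a ferromagnet. Different clusters thus contribute non-negatively to $\av{u_xu_y}$, and Eq.~(\ref{uu}) gives
\begin{equation}
\gamma_d(x,y)\geq4\av{|u_xu_y|\,\mathbf 1_{x\leftrightarrow y}}.
\label{coh}
\end{equation}
If the $\tau_x$ are given as well, the $\sigma_C$ are independent, with means $\tanh(\kappa\sum_{x\in C}w_x\tau_x)$. Therefore
\begin{equation}
\av{u_xv_x}\leq\av{w_x\tanh\kappa Q_{C(x)}},\qquad Q_C=\sum_{y\in C}w_y.
\label{dark}
\end{equation}
According to Eqs.~(\ref{uv}) and (\ref{dark}), a small splitting can only darken the gas through large clusters. According to Eq.~(\ref{coh}), these clusters carry dark coherence.

\subsection{Darkening and dark-state occupation}

\textbf{Theorem 1.} \emph{Equation (\ref{main}) holds for every energy of the form (\ref{H}).}

To prove it, we take a trial orbital $f_x>0$ with $\sum_xf_x^2=1$, and define for each cluster
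\begin{equation}
A_C=\sum_{x\in C}f_x|u_x|,\qquad B_C=\sum_{x\in C}\frac{|u_x||v_x|^3}{f_x^2}.
\end{equation}
The variational principle and Eq.~(\ref{coh}) give $N_0\geq4\av{\sum_CA_C^2}$. H\"older's inequality gives $Q_C^3\leq A_C^2B_C$. The sum of the $B_C$ no longer depends on the clusters, and its mean is
\begin{equation}
\mathcal B=\sum_xf_x^{-2}\av{|u_x||v_x|^3}.
\end{equation}

We also need the estimate $\tanh^2y\leq\sqrt{3/8}\,y$ for $y>0$. In the partial fraction expansion
\[
\frac1{\sinh^2y}=\frac1{y^2}+2\sum_{j\geq1}\frac{y^2-j^2\pi^2}{(y^2+j^2\pi^2)^2},
\]
the $j$th term of the sum is at least $-1/(j\pi)^2$. Hence $\coth^2y\geq y^{-2}+2/3\geq\sqrt{8/3}/y$, as required.

Summing Eq.~(\ref{dark}) over $x$, and using Eq.~(\ref{uv}) and the Cauchy-Schwarz inequality, we obtain
\begin{align}
\frac{\sin2\theta}{8}(N_d-N_b)&\leq\Av{\sum_CQ_C\tanh\kappa Q_C}\nonumber\\
&\leq(3/8)^{1/4}\kappa^{1/2}\Av{\sum_CA_CB_C^{1/2}}\nonumber\\
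&\leq(3/8)^{1/4}\big(\kappa N_0\mathcal B/4\big)^{1/2}.
\end{align}
The left side is non-negative, so that
\begin{equation}
N_0\geq\sqrt{\frac83}\;\frac{\sin2\theta\,(N_d-N_b)^2}{16\,\beta\Delta\,\mathcal B}.
\label{inter}
\end{equation}

It remains to choose $f$ and $\theta$. Let $X_x=c^2G_x+s^2F_x$ and $Y_x=s^2G_x+c^2F_x$. From Eq.~(\ref{moments}) and $a^2+3ab+b^2\leq\frac54(a+b)^2$, we get
\[
\av{u_x^4}\leq\tfrac18\big(c^4G_x^2+3c^2s^2G_xF_x+s^4F_x^2\big)\leq\tfrac5{32}X_x^2,
\]
and in the same way $\av{v_x^4}\leq\frac5{32}Y_x^2$. Thus $\av{|u_x||v_x|^3}\leq\frac5{32}X_x^{1/2}Y_x^{3/2}$. Taking $f_x^2\propto X_x^{1/4}Y_x^{3/4}$ and applying H\"older's inequality once more yields
\begin{align}
\mathcal B&\leq\tfrac5{32}\Big(\sum_xX_x^{1/4}Y_x^{3/4}\Big)^2\nonumber\\
&\leq\tfrac5{32}(c^2\tilde N_d+s^2\tilde N_b)^{1/2}(s^2\tilde N_d+c^2\tilde N_b)^{3/2}.
\end{align}
Finally, we set $\tan^2\theta=\eta/2$, where $\eta=\tilde N_b/\tilde N_d\leq1$. Equation (\ref{inter}) becomes
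\begin{equation}
N_0\geq\frac{16\sqrt2}{45}\,\frac{1+\eta/2}{\sqrt{1+\eta^2/2}}\,\frac{(N_d-N_b)^2}{\beta\Delta\,\tilde N_d\tilde N_b}.
\end{equation}
The first factor exceeds $1/2$ and the second is at least one, which proves the theorem. $\square$

An equivalent form of Eq.~(\ref{main}) is
\begin{equation}
\frac{N_0}{N_d}\geq\frac1{2g}\Big(1-\frac{N_b}{N_d}\Big)^2\frac{k_BT}{\Delta N_b}.
\end{equation}
For bounded $g$, a darkened gas therefore has a finite condensate fraction as soon as its bright population is of order $k_BT/\Delta$.

Let us then check that the bound has the right size. We take identical disconnected cells with $U=\epsilon\sum_xn_x$ and $\epsilon>0$. Each dark state then holds $k_BT/\epsilon$ excitons and each bright state $k_BT/(\epsilon+\Delta)$. With $R=N_d/N_b$, this gives $g=3/2$ and
\begin{equation}
N_0=2(R-1)\,k_BT/\Delta ,
\label{wells}
\end{equation}
whatever the number of cells. The ratio of Eq.~(\ref{wells}) to the right side of Eq.~(\ref{main}) is $6R/(R-1)$, which is at most 12 for $R\geq2$. In this range, only the numerical factor of Theorem 1 could be improved at this value of $g$.

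\subsection{Vanishing splitting: long-range order}

We now turn to a darkening that persists for $\Delta\ll k_BT$, and take this condition to its limit. We consider a periodic cubic lattice of side $L$, with nearest-neighbour hopping $t>0$ and, in the grand-canonical ensemble,
\begin{equation}
U=\tfrac12\sum_{x,y}V_{x-y}\,n_xn_y-\mu\sum_xn_x .
\end{equation}
The pair potential is evaluated at the shortest separation, with $V\geq0$, $V_0>0$ and $\sum_xV_x<\infty$. We let $L\to\infty$ and $\Delta\to0$ along any sequence, at fixed $\beta$, $t$ and $V$, and with $\mu$ bounded.

\textbf{Theorem 2.} \emph{Suppose that $\av{n_x}\to n>0$, $\av{n_x^2}\to g_2n^2<\infty$ and $(N_d-N_b)/(N_d+N_b)\to P>0$. Then, for every finite set $\Omega$ of cells,}
\begin{equation}
\liminf\ \frac1{|\Omega|^2}\sum_{x,y\in\Omega}\gamma_d(x,y)\geq\frac{P^3}{4g_2}\,n .
\label{odlro}
\end{equation}

Since $\Omega$ is arbitrarily large, the limiting state has off-diagonal long-range order, with a dark condensate fraction of at least $P^3/4g_2$. This statement mainly concerns bulk gases. For a planar trap the relevant result is Theorem 1.

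For the proof we set $\theta=\pi/4$. The second moments of $n_x$ are bounded, so we can select a subsequence that realizes the lower limit and along which the joint law of $|u|$, $|v|$ and the bonds converges locally. The limit law is translation invariant, and we denote its averages by $\mathbb E$. The same moment bound makes $w_x$ and $|u_xu_y|$ uniformly integrable. Let $I_x$ be the indicator that $x$ lies in an infinite cluster.

We first show that infinite clusters exist. If $C(0)$ stays inside a fixed box, then $Q_{C(0)}$ is at most the sum of $w_y$ over that box. The contribution of this event to Eq.~(\ref{dark}) thus vanishes as $\kappa=\beta\Delta\to0$. Letting the box grow afterwards, we find
\begin{equation}
Pn/8\leq\mathbb E[w_0I_0].
\end{equation}
The reflection $q\to-q$ exchanges $u$ and $v$. Together with Eq.~(\ref{moments}), this gives
\[
\av{|u_0||v_0|^3}=\tfrac14\av{|p_0^4-q_0^4|}\leq\tfrac1{32}\av{n_0^2},
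\]
where $n_0$ is the density in the cell $0$. By Fatou's lemma and H\"older's inequality,
\begin{equation}
\big(\mathbb E[|u_0|I_0]\big)^2\geq\frac{\big(\mathbb E[w_0I_0]\big)^3}{\mathbb E[|u_0||v_0|^3]}\geq\frac{P^3n}{16g_2}.
\label{perc}
\end{equation}

We next show that the infinite cluster is unique. We rely on the Burton-Keane theorem \cite{Burton} in the form given in Ref.~\cite{Gandolfi}: a translation-invariant bond process on a cubic lattice has at most one infinite cluster if each bond, given all the others, is open with almost surely positive probability.

To check this hypothesis, we fix the amplitudes and all bonds except $\{x,y\}$. By Eq.~(\ref{FK}), the odds that this bond is open equal $e^{2K_{xy}}-1$ times the probability that $\sigma_x=\sigma_y$ in the model without it. That probability is at least $1/2$ by the Griffiths inequality, so the bond is open with probability at least $\tanh K_{xy}$. This inequality, tested against non-negative functions of finitely many other bonds, passes to the limit. It is thus sufficient that $u_x\neq0$ almost surely in the limit.

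Given the fields in the other cells, $\phi_x$ has a density proportional to
\[
\exp\big[-\beta\big(\tfrac12V_0n_x^2+a\,n_x+\Delta n_{b,x}-2\,\mathrm{Re}\,h^\dagger\phi_x\big)\big].
\]
Here $a=\sum_{y\neq x}V_{x-y}n_y-\mu$, and $h$ is $t$ times the sum of the neighbouring fields. Both $|a|$ and $|h|$ have uniformly bounded means. When $a$, $h$ and $\Delta$ are bounded, the quartic term ensures that $u_x$ has a uniformly bounded density. Hence the probability that $|u_x|<\varepsilon$ tends to zero with $\varepsilon$, uniformly along the sequence, and uniqueness follows.

Two cells with $I_x=I_y=1$ are therefore joined by a finite open path. We restrict Eq.~(\ref{coh}) to connections inside a fixed box, take the limit and let the box grow. This gives $\liminf\gamma_d(x,y)\geq4\,\mathbb E[|u_x|I_x|u_y|I_y]$. By Jensen's inequality, the average of the right side over $x,y\in\Omega$ is at least $4(\mathbb E[|u_0|I_0])^2$. Equation (\ref{perc}) then yields Eq.~(\ref{odlro}). $\square$

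\subsection{Two spin states: measuring the condensate}

Sharper conclusions hold when only one dark and one bright state are populated, for instance when a magnetic field polarizes the holes. In this section $d_x$ and $b_x$ are complex numbers, the ensemble is grand canonical, and
\begin{equation}
U=\sum_x\big(\epsilon_xn_x+\tfrac12V_0n_x^2\big),
\end{equation}
with any trap $\epsilon_x$ and any repulsion $V_0>0$.

\textbf{Theorem 3.} \emph{In this case}
\begin{equation}
N_0\geq\frac{k_BT}{\Delta}\Big(\frac{N_d}{N_b}-1\Big).
\label{sharp}
\end{equation}
\emph{Suppose moreover that the gas is uniform, on a periodic cubic lattice of even side with nearest-neighbour hopping $t$. Let $E_k=2t\sum_i(1-\cos k_i)$, let $n_b(k)$ be the bright momentum distribution, and put $\zeta=\beta\Delta\,n_b(0)$. Then}
\begin{align}
N_0&\geq\zeta^{-1}\Big[N_d-N_b-\sum_{k\neq0}\frac{\Delta}{E_k}\,n_b(k)\Big],\label{lower}\\
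N_0&\leq\zeta\,(N_d-N_b)+2n_b(0).\label{upper}
\end{align}

The proof combines Ward identities with correlation inequalities, a method applied to isotropic ferromagnets in Ref.~\cite{Aizenman}. The inequality that we need is
\begin{equation}
\av{d_x^*d_y\,b_{x'}^*b_{y'}}\leq\gamma_d(x,y)\,\gamma_b(x',y').
\label{neg}
\end{equation}
It belongs to the known negative correlations between the components of a four-vector \cite{Kunz,Dunlop}, and we recall the argument.

Given the moduli $\rho_x=|d_x|$ and $\rho'_x=|b_x|$, the dark and bright phases form two independent XY ferromagnets, with partition functions $Z(\rho)$ and $Z(\rho')$. Ginibre's inequalities \cite{Ginibre} state that the cosines of phase differences have non-negative means and covariances. Hence $\partial_{\rho_x}\partial_{\rho_y}\ln Z\geq0$ for $x\neq y$. They also imply that the conditional mean of $d_x^*d_y$ increases with $\rho$, and that of $b_{x'}^*b_{y'}$ with $\rho'$. The only term coupling $\rho$ to $\rho'$ in the logarithm of the weight is $-\beta V_0\sum_x\rho_x^2\rho_x'^2$. In the variables $(\rho,-\rho')$, all mixed second derivatives of this logarithm are therefore non-negative. The FKG inequality \cite{FKG} then makes increasing functions positively correlated. One of our two conditional means is increasing in these variables and the other is decreasing, which gives Eq.~(\ref{neg}).

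We now rotate $(d,b)$ into $(d\cos\alpha+b\sin\alpha,\ b\cos\alpha-d\sin\alpha)$. Only the last term of $H$ changes. With $S=\mathrm{Re}\sum_xd_x^*b_x$, invariance of the integration measure gives $\av{\partial_\alpha O}=-2\beta\Delta\av{OS}$ at $\alpha=0$, for any polynomial $O$. Choosing $O=S$ and using the symmetry $b\to ib$, we find
\begin{align}
N_d-N_b&=2\beta\Delta\av{S^2}=\beta\Delta\Av{\Big|\sum_xd_x^*b_x\Big|^2}\nonumber\\
&\leq\beta\Delta\,\mathrm{Tr}(\gamma_d\gamma_b).
\label{ward}
\end{align}
Since $\mathrm{Tr}(\gamma_d\gamma_b)\leq N_0N_b$, this proves Eq.~(\ref{sharp}).

In the uniform gas the trace equals $\sum_kn_d(k)n_b(k)$, and $N_0=n_d(0)$ because $\gamma_d(x,y)\geq0$. The infrared bound of Fr\"ohlich, Simon and Spencer \cite{FSS} holds for any uniform on-site potential and reads $n_d(k)\leq k_BT/E_k$ for $k\neq0$. Inserting it in Eq.~(\ref{ward}) proves Eq.~(\ref{lower}).

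For the upper bound, we choose $O=\mathrm{Re}\,\hat d^{\,*}\hat b$, where $\hat d$ and $\hat b$ are the normalized $k=0$ amplitudes. This gives $N_0-n_b(0)=2\beta\Delta\av{OS}$. By Eq.~(\ref{neg}), $2\av{O^2}=\av{|\hat d|^2|\hat b|^2}\leq N_0n_b(0)$. The Cauchy-Schwarz inequality and the first equality in Eq.~(\ref{ward}) then yield
\[
[N_0-n_b(0)]^2\leq\zeta N_0\,(N_d-N_b).
\]
Expanding the square, dropping $n_b(0)^2$ and dividing by $N_0$ proves Eq.~(\ref{upper}). $\square$

Equation (\ref{sharp}) is optimal, since it becomes an equality for identical disconnected cells as $V_0\to0$. Equations (\ref{lower}) and (\ref{upper}) can certify and bound a macroscopic condensate at fixed $\Delta$, at any strength of the repulsion. Apart from $T$, $\Delta$ and the mass, they only require the total population and properties of the bright excitons. Momenta outside the light cone need not be resolved, because all those with $E_k\geq E$ contribute at most $\Delta N_b/E$ to the sum. For a condensed ideal gas $\zeta\to1$, and Eq.~(\ref{lower}) gives the exact condensate density.

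\subsection{Quantum darkening without condensation}

The restriction to classical fields cannot be dropped altogether. The obstruction is the known ferromagnetism of bosonic Mott insulators \cite{Duan}, of which we give a finite version. Consider four-component bosons on a chain of $M$ sites, with hopping $t>0$, on-site energy $V_0n(n-1)/2$ and $\mu=V_0/2$. For small $t/V_0$ the ground states at $\Delta=0$ contain $M$ excitons. By the Perron-Frobenius theorem, they are the products of a single symmetric orbital state with all symmetric spin states \cite{Eisenberg}. Among the latter, $(j+1)(M-j+1)$ have $j$ bright excitons.

We let $T\to0$ at fixed $\beta\Delta$. Since $M-j+1$ decreases with $j$, the mean of $j$ is at most its mean for the weights $(j+1)e^{-\beta\Delta j}$. That is,
\begin{equation}
N_b\leq\frac{2}{e^{\beta\Delta}-1},
\end{equation}
independently of $M$. As $t/V_0\to0$, however, the density matrix summed over spins tends to the identity, so that $N_0$ is at most one in this limit. At the same time $\tilde N_d\tilde N_b\to M\sqrt{N_dN_b}$, and the right side of Eq.~(\ref{main}) diverges with $M$. This gas becomes entirely dark without any highly occupied orbital.

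What darkening measures in every quantum gas with spin-independent interactions is exchange \cite{Suto,Eisenberg}. In Feynman's expansion over permutations, the orbital weights are non-negative, and a cycle of $\ell$ excitons carries the spin factor $2+2e^{-\ell\beta\Delta}$. Hence $(N_d-N_b)/(N_d+N_b)$ is the mean of $\tanh(\ell\beta\Delta/2)$, where $\ell$ is the length of the cycle through a given exciton. By concavity, the mean length obeys
\begin{equation}
\bar\ell\geq\frac{k_BT}{\Delta}\ln\frac{N_d}{N_b}.
\label{cycles}
\end{equation}

Let us apply these relations to Ref.~\cite{Beian}, where $N_d/N_b\simeq7/3$ and $k_BT/\Delta\simeq5.7$. There the blueshift is of order 2 meV, about $70\,k_BT$, and we cannot justify classical fields at such a coupling. Equation (\ref{cycles}) does apply if the gas is in equilibrium with spin-independent interactions, and gives $\bar\ell\gtrsim4.8$. Under these assumptions the measurement establishes quantum exchange among several excitons.

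It does not by itself establish a macroscopic occupation, even where classical fields are accurate. Theorem 1 gives $N_0\gtrsim2/g$, and Eq.~(\ref{wells}) produces the same darkening with $N_0\simeq15$. A uniform ideal quantum gas in two dimensions also has
\[
\frac{N_d}{N_b}=\frac{\ln(1-z)}{\ln(1-ze^{-\beta\Delta})}\simeq\frac73
\]
at fugacity $z\simeq0.983$. It then holds about 60 excitons in each lowest dark state, however large the sample. These examples do not contradict a condensation in that experiment, for which Ref.~\cite{Anankine} provides separate evidence. They show that the strength of the signature is set by $k_BT/\Delta$. For a weakly interacting gas with $\Delta=0.05$ $\mu$eV, $T=330$ mK and $g=3/2$, a dark fraction of 90\% would guarantee $N_0>10^3$.

\subsection{Conclusions}

We have turned photoluminescence darkening into a lower bound on the occupation of a dark orbital, valid for interacting classical fields in an unknown potential. In a uniform gas, darkening at vanishing splitting implies long-range order. With two spin states and contact repulsion, the bound becomes optimal and the bright emission brackets the size of the dark condensate.

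These conclusions assume thermal equilibrium and neglect spin-dependent carrier exchange. They do not prove condensation at the strong coupling reached in Ref.~\cite{Beian}. The Mott example shows that a quantum version of Eq.~(\ref{main}) must involve a further property of the gas, one that excludes frozen density fluctuations. Finding a measurable property of this kind remains open.

\end{document}
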